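\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={\rm\arabic*}}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\AAA}{\mathfrak{A}}
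\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Crd}{Crd}
\DeclareMathOperator{\rcd}{rcd}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Metabelian groups acting on rationally connected varieties]{Finite metabelian groups acting on rationally connected varieties: Groups of cyclotomic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the smallest dimension of a rationally connected variety with a faithful action of a group $(\ZZ/q)^r\rtimes\ZZ/\ell$ of cyclotomic type, where $q$ is a prime power and $\ell$ is a prime that does not divide $q$. For $\ell=2$, this covers all non-abelian semidirect products of this form. The answer can exceed the corresponding number for every Sylow subgroup by an arbitrarily large amount. As applications, we find the Cremona dimension of the generalized dihedral group of any abelian group of odd order, we show that $G^{n+1}$ never acts faithfully on a rationally connected $n$-fold unless $G$ is cyclic, and we improve the bound of Koll\'ar and Zhuang for symmetric groups. The lower bound is obtained by applying the Graber--Harris--Starr theorem to a generic Kummer cover of the line and reducing the resulting section modulo the prime that divides $q$.
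\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The ground field is $\CC$ unless another one is named.

Every finite group acts faithfully on some projective space. If we allow other rational varieties, the dimension can often be lowered, and it is natural to ask how far.

\begin{question}
\label{main-question}
Given a finite group $G$, what is the smallest dimension of a rational, or of a rationally connected, variety with a faithful action of $G$?
\end{question}

We denote these two numbers by $\Crd(G)$ and $\rcd(G)$, so that $\rcd(G)\leq\Crd(G)$. The number $\Crd(G)$ is the least $n$ for which $G$ embeds into the Cremona group $\Cr_n(\CC)=\Bir(\PP^n)$. It is called the \emph{Cremona dimension} of $G$, and it was considered by Dolgachev in connection with essential dimension; see \cite[Section~1]{KZ24} and \cite{Re18}.

Question~\ref{main-question} is already non-trivial for powers of the smallest non-abelian group. The symmetric group $\SSS_3$ acts on $\PP^1$, so $\SSS_3^k$ acts on $(\PP^1)^k$. Both Sylow subgroups of $\SSS_3^k$ need less room. Since $(\ZZ/2)^2$ acts on $\PP^1$ and $(\ZZ/3)^3$ acts on the Fermat cubic surface, they act on rational varieties of dimension $\lceil k/2\rceil$ and $\lceil 2k/3\rceil$, respectively.

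The cubic surface indicates where the difficulty lies. Its automorphism group is $(\ZZ/3)^3\rtimes\SSS_4$. A double transposition acts on $(\ZZ/3)^3$ with eigenvalues $1,-1,-1$, but no automorphism acts as $-1$. Thus the rank of an abelian $3$-group can exceed the dimension, while in this example the rank of the part inverted by an involution does not. We will see that this is a general law, and we will find its exact form.

We first review what is known about Question~\ref{main-question}. In small dimensions, one can use the equivariant minimal model program. It gives the classification of finite subgroups of $\Cr_2(\CC)$, see \cite{DI09}, and the classifications of the simple and of the abelian groups that act on rationally connected threefolds, see \cite{Pr12} and \cite{Lo26}. In arbitrary dimension, a group $G$ with $\rcd(G)\leq n$ has an abelian subgroup whose index is bounded in terms of $n$, by \cite{PS16,Bi21}. That result does not provide exact values of $\rcd(G)$. Sharp bounds valid in all dimensions come from fixed-point theorems for $p$-groups, developed in \cite{Ha19,Xu20,KZ24}.

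\begin{thm}[\textit{cf.} {\cite[Corollary~11]{KZ24}}]
\label{thm-KZ}
If an abelian $p$-group of rank $r$ acts faithfully on a rationally connected variety of dimension $n$, then $(p-1)r\leq pn$.
\end{thm}

For further results on $p$-groups, see \cite{Ha26} and the work of Bresciani, Reichstein, and Vistoli reported in \cite{Vi25}. These methods treat one prime at a time, so for $\SSS_3^k$ they cannot give a lower bound better than $\lceil 2k/3\rceil$.

We answer Question~\ref{main-question} for rationally connected varieties and for the following family of groups, whose orders involve two primes. Let $q$ be a power of a prime $p$, and let $\ell\neq p$ be a prime. For $a\geq0$ and $b\geq1$, put
\begin{equation}
\label{eq-groups}
R=(\ZZ/q)[x]/(1+x+\cdots+x^{\ell-1}),\qquad
G_{q,\ell}(a,b)=\big((\ZZ/q)^a\oplus R^b\big)\rtimes\ZZ/\ell.
\end{equation}
Here a generator of $\ZZ/\ell$ acts trivially on $(\ZZ/q)^a$ and by multiplication by $x$ on $R^b$. We call these groups the \emph{groups of cyclotomic type}. If $p$ is a primitive root modulo $\ell$, for example if $\ell=2$, then every non-abelian group $(\ZZ/q)^r\rtimes\ZZ/\ell$ is of cyclotomic type; see Lemma~\ref{lem-primitive-root}.

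\begin{thm}
\label{thm-main}
Let $G=G_{q,\ell}(a,b)$, and let $r=a+(\ell-1)b$ be the rank of its Sylow $p$-subgroup. Then
\[
\rcd(G)=r-\min_{1\leq j\leq q}\left\lfloor\frac{a+b\left(\lceil j\ell/q\rceil-1\right)}{j}\right\rfloor .
\]
\end{thm}

For an abelian group $A$, let $\Dih(A)=A\rtimes\ZZ/2$ be the generalized dihedral group, in which the involution acts on $A$ by inversion. For $\ell=2$ and $b\geq1$, Theorem~\ref{thm-main} says that
\begin{equation}
\label{eq-dihedral}
\rcd\Big((\ZZ/q)^a\times\Dih\big((\ZZ/q)^b\big)\Big)
=a+b-\min\left\{\left\lfloor\frac{2a}{q-1}\right\rfloor,\ \left\lfloor\frac{a+b}{q}\right\rfloor\right\}.
\end{equation}

The lower bound in Theorem~\ref{thm-main} is a special case of the next result, where the cyclic group may have any order prime to $p$ and may act in any way.

\begin{thm}
\label{thm-bound}
Let $q$ be a power of a prime $p$, and let $h\geq1$ be prime to $p$. Let $G=A\rtimes\langle\sigma\rangle$, where $A\simeq(\ZZ/q)^r$ and $\sigma$ has order $h$. Fix a primitive $h$-th root of unity $\xi\in\overline{\FF}_p$. For $i\in\ZZ$, let $m_i$ be the multiplicity of\, $\xi^i$ as an eigenvalue of $\sigma$ on $A\otimes\overline{\FF}_p$. If\, $G$ acts faithfully on a rationally connected variety of dimension $n$, then for every $j\geq1$ we have
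\begin{equation}
\label{eq-bound}
\sum_{\substack{0<i<jh\\ q\,\nmid\, i}}m_i\ \leq\ jn.
\end{equation}
\end{thm}

Taking $h=1$ and $j=q=p$, we get a new proof of Theorem~\ref{thm-KZ}. Taking $j=1$, we get the law suggested by the cubic surface. We write $\Phi(P)$ for the Frattini subgroup of a $p$-group $P$.

\begin{corollary}
\label{cor-eigenvalue}
Let $X$ be a rationally connected variety of dimension $n$. Let $P\subset\Bir(X)$ be a finite $p$-group normalized by an element $\sigma\in\Bir(X)$ of finite order prime to $p$. Then every eigenvalue $\lambda\neq1$ of $\sigma$ on $(P/\Phi(P))\otimes\overline{\FF}_p$ has multiplicity at most $n$.
\end{corollary}

In several cases the extremal varieties can be chosen to be rational, and we obtain the Cremona dimension itself.

\begin{corollary}
\label{cor-cremona}
\leavevmode
\begin{enumerate}
\item\label{cremona-1}
If $A$ is a non-trivial abelian group of odd order and of rank $r$, then
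\[
\Crd(\Dih(A))=\rcd(\Dih(A))=r.
\]
\item\label{cremona-2}
For $a\geq0$ and $b\geq1$, the group $(\ZZ/3)^a\times\Dih((\ZZ/3)^b)$ embeds into $\Cr_n(\CC)$ if and only if $b\leq n$ and $2(a+b)\leq 3n$.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor-powers}
If\, $G$ is a non-cyclic finite group, then $\rcd(G^k)\geq k$ for all $k\geq1$. In particular, $\Crd(G^k)=k$ for every non-cyclic finite subgroup $G\subset\PGL(2,\CC)$, and $\SSS_3^k$ embeds into $\Cr_n(\CC)$ if and only if $k\leq n$.
\end{corollary}

Cyclic groups have to be excluded here: for $k\geq m\geq2$, the group $(\ZZ/m)^k$ acts faithfully on the Fermat hypersurface of degree $m$ in $\PP^k$, which is a Fano variety of dimension $k-1$.

Actions of the symmetric group $\SSS_m$ and of the alternating group $\AAA_m$ on rationally connected $n$-folds were studied in \cite{EJM23}, where $m$ was bounded by a quadratic function of $n$. The bounds $m\leq4n+1$ and $m\leq4n+3$, respectively, were proved in \cite[Section~5]{KZ24}. We improve them for all $n\geq2$.

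\begin{corollary}
\label{cor-symmetric}
If\, $\SSS_m$ $($resp.\ $\AAA_m)$ acts faithfully on a rationally connected variety of dimension $n$, then $m\leq3n+2$ $($resp.\ $m\leq3n+4)$.
\end{corollary}

We do not expect Corollary~\ref{cor-symmetric} to be sharp. Two further points remain open. The varieties that realize the minimum in Theorem~\ref{thm-main} are products of Fano complete intersections, which need not be rational. So we do not determine $\Crd(G)$ for every group of cyclotomic type. Also, we have no construction that matches Theorem~\ref{thm-bound} for general semidirect products. The simplest open case is the following.

\begin{question}
Let $\ZZ/3$ act on $(\ZZ/7)^k$ by non-trivial scalars. What is $\rcd((\ZZ/7)^k\rtimes\ZZ/3)$? It is at least $k$ by Corollary~\ref{cor-eigenvalue}, and at most $2k$ because the group acts on $(\PP^2)^k$.
\end{question}

\subsubsection*{Our approach}
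The proof of the lower bound uses neither fixed points nor the minimal model program. After some group theory in Section~\ref{sec-groups}, we show in Section~\ref{sec-curves} that if $G$ acts faithfully on a rationally connected $n$-fold, then every $G$-cover of a curve, over any algebraically closed extension of $\CC$, descends to a field of transcendence degree at most $n$ over $\CC$. This follows from the theorem of Graber, Harris, and Starr.

We apply this to a Kummer cover of the line with coordinate $t$, given by polynomials with independent variable coefficients, where $\sigma$ acts by rotating $t$. The descended field contains these polynomials only up to unknown $q$-th powers. We therefore reduce modulo $p$. The $q$-th powers then become power series in $t^q$, and they cannot hide the coefficients of $t^i$ with $q\nmid i$. On the other hand, a $\sigma$-stable field of transcendence degree $n$ supplies at most $jn$ independent coefficients in degrees below $jh$. Comparing the two counts gives \eqref{eq-bound}. We carry this out for dihedral groups in Section~\ref{sec-warm-up}, and in general in Sections~\ref{sec-series} and~\ref{sec-lower}.

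In Section~\ref{sec-fermat}, we construct actions on products of Fermat complete intersections. A lemma on lattice polygons shows that they attain the lower bound. The results stated above are assembled in Section~\ref{sec-proofs}.

Several ingredients have antecedents. The passage from equivariant maps to points of twisted varieties is taken from \cite{DR15}. Lower bounds for essential dimension by reduction modulo $p$ appear in \cite{BRV18} and \cite{FKW21}, and the latter paper also uses Kummer classes in characteristic $p$. Parameter counts showing that general Galois covers of the line are not pulled back from given covers of curves appear in \cite{DKLN21}. Lemma~\ref{lem-jets} is a version of \cite[Lemma~4.3]{DL99}. Products of Fermat hypersurfaces were proposed by Esser to show that Theorem~\ref{thm-KZ} is sharp, see \cite[Section~3]{KZ24}, and diagonal actions on Fermat complete intersections are used in \cite{LPZ25}.

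\section{Preliminaries}
Varieties are irreducible. The \emph{rank} of a finite abelian group is the least number of its generators. The letter $p$ always denotes a prime, and $q>1$ denotes a power of $p$.

\subsection{Group actions}
A faithful birational action of a finite group can be made biregular on a smooth projective model; see \textit{e.g.}~\cite[Lemma-Definition~3.1]{PS14}. So it does not matter whether birational or biregular actions are used to define $\rcd(G)$ and $\Crd(G)$. Multiplying by projective spaces, we see that $G$ acts faithfully on a rationally connected variety of every dimension $n\geq\rcd(G)$.

\begin{lem}
\label{lem-basic}
Let $G$ and $G'$ be finite groups.
\begin{enumerate}
\item
If $H$ is a subgroup or a quotient of\, $G$, then $\rcd(H)\leq\rcd(G)$.
\item
We have $\rcd(G\times G')\leq\rcd(G)+\rcd(G')$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G$ acts faithfully on a projective variety $X$ and $N\subset G$ is a normal subgroup, then $G/N$ acts faithfully on $X/N$. It remains to note that images and products of rationally connected varieties are rationally connected.
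\end{proof}

\subsection{Rationally connected varieties}
We rely on the following two theorems.

\begin{thm}[{\cite{GHS03,KMM92}}]
\label{thm-GHS}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $0$. Let $V$ be a smooth projective geometrically rationally connected variety over $K$. Then $V(K)$ is Zariski dense in $V$.
\end{thm}

The existence of a $K$-point is the main theorem of \cite{GHS03}. That one point implies density is due to \cite{KMM92}; see also \cite[Theorem~IV.6.10]{Ko96}. We only need the case where the field of constants is abstractly isomorphic to $\CC$.

\begin{thm}[{\cite{Zh06,HM07}}]
\label{thm-fano}
A normal projective variety with canonical singularities and ample anti-canonical divisor is rationally connected.
\end{thm}

\subsection{Valuations}
The residue of an element $f$ of a valuation ring is denoted by $\bar f$.

\begin{lem}
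\label{lem-residue}
Let $E_0\subset E$ be an extension of valued fields, with residue fields $M_0\subset M$. Then $\trdeg_{M_0}M\leq\trdeg_{E_0}E$.
\end{lem}

\begin{proof}
Take a non-trivial polynomial relation over $E_0$ between elements of the valuation ring of $E$. Divide it by a coefficient of smallest valuation, and reduce. The result is a non-trivial relation over $M_0$ between the residues.
\end{proof}

\begin{lem}
\label{lem-valuation}
Let $\Omega$ be an algebraic closure of the field $\CC(\gamma_1,\ldots,\gamma_N)$ of rational functions in $N$ variables, and let $F=\Omega(t)$. There is a valuation $v$ on $F$ with the following properties.
\begin{enumerate}
\item\label{val-1}
We have $v(F^\times)=v(\CC^\times)=\QQ$ and $v(t)=v(\gamma_i)=0$.
\item\label{val-2}
The residue field of\, $\CC$ is $\kappa_0=\overline{\FF}_p$. The elements $\bar\gamma_1,\ldots,\bar\gamma_N$ of the residue field $\kappa$ of\, $\Omega$ are algebraically independent over $\kappa_0$.
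\item\label{val-3}
The residue field of $F$ is the field of rational functions $\kappa(t)$, where we write $t$ for $\bar t$.
\item\label{val-4}
For any root of unity $\zeta\in\CC$, the $\Omega$-automorphism $t\mapsto\zeta t$ of $F$ preserves $v$, and it induces the $\kappa$-automorphism $t\mapsto\bar\zeta t$ of $\kappa(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
A field isomorphism $\CC\simeq\overline{\QQ}_p$ gives a valuation on $\CC$ with value group $\QQ$ and residue field $\overline{\FF}_p$. Recall that the Gauss extension of a valuation to a field of rational functions assigns to a polynomial the smallest valuation of its coefficients. It keeps the value group, and it adjoins the residues of the variables to the residue field as independent variables. Take the Gauss extension to $\CC(\gamma_1,\ldots,\gamma_N)$, then any extension to $\Omega$, and then the Gauss extension to $F$. The second step keeps the value group because $\QQ$ is divisible. All four properties follow.
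\end{proof}

For $h$ prime to $p$, reduction identifies the $h$-th roots of unity in $\CC$ with those in $\kappa_0$.

\section{Groups of cyclotomic type}
\label{sec-groups}
Fix $q$ and a prime $\ell\neq p$. We abbreviate the group \eqref{eq-groups} to $G(a,b)$, and we denote the chosen generator of $\ZZ/\ell$ by $\sigma$. Since $\ell$ is invertible modulo $q$, the group ring splits as
\begin{equation}
\label{eq-group-ring}
(\ZZ/q)[\ZZ/\ell]\simeq\ZZ/q\times R.
\end{equation}

\begin{lem}
\label{lem-primitive-root}
Assume that $p$ generates $(\ZZ/\ell)^\times$. Then every non-abelian group $A\rtimes\ZZ/\ell$ with $A\simeq(\ZZ/q)^r$ is of cyclotomic type.
\end{lem}

\begin{proof}
By \eqref{eq-group-ring}, we have $A=A^\sigma\oplus A'$, where $A'$ is a non-zero $R$-module. Both summands are free over $\ZZ/q$. By assumption, $R/pR$ is a field. Lifting a basis of $A'/pA'$ over this field, we get a surjection $R^b\to A'$ that is an isomorphism modulo $p$. Its source and target are free $\ZZ/q$-modules of the same rank, so it is an isomorphism.
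\end{proof}

\begin{remark}
\label{rem-products}
We have $G(a+a',b)\simeq G(a,b)\times(\ZZ/q)^{a'}$. Also, the diagonal embedding of $\ZZ/\ell$ gives
\[
G(a+a',b+b')\subset G(a,b)\times G(a',b').
\]
\end{remark}

\begin{lem}
\label{lem-monomial}
Let $s\geq1$, $f\geq0$, and $N=s\ell+f$. Let $D\subset\PGL(N,\CC)$ be the image of the group of diagonal matrices whose entries are $q$-th roots of unity. Let $\sigma$ be a permutation of the coordinates with $s$ cycles of length $\ell$ and $f$ fixed points. Then $D\rtimes\langle\sigma\rangle\simeq G(s+f-1,s)$.
\end{lem}

\begin{proof}
By \eqref{eq-group-ring}, the group of diagonal matrices in question is isomorphic to $(\ZZ/q)^{s+f}\oplus R^s$ as a module over $\langle\sigma\rangle$. The scalar matrices form a cyclic subgroup of order $q$ in $(\ZZ/q)^{s+f}$, and such a subgroup is a direct summand.
\end{proof}

\section{Group action on curves}
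\label{sec-curves}
This section contains the only use of rational connectedness in the proof of the lower bound.

\begin{proposition}
\label{prop-descent}
Let $G$ be a finite group with $\rcd(G)\leq n$. Let $K$ be the function field of a curve over an algebraically closed field $\Omega\supset\CC$, and let $L/K$ be a Galois extension with group $G$. Then there is a $G$-stable subfield $\CC\subset L_0\subset L$ such that $\trdeg_\CC L_0\leq n$ and $G$ acts faithfully on $L_0$.
\end{proposition}

\begin{proof}
Let $X$ be a smooth projective rationally connected $n$-fold with a faithful action of $G$. Let $U\subset X$ be the dense open subset on which the action is free. The twist
\[
V=(X\times_\CC\Spec L)/G
\]
is a projective variety over $K$ with $V_L\simeq X_L$. Hence it is smooth and geometrically rationally connected. By Theorem~\ref{thm-GHS}, its open subset $(U\times_\CC\Spec L)/G$ has a $K$-point. By Galois descent, such a point is a $G$-equivariant $\CC$-morphism $\Spec L\to U$.

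Let $x$ be the image of this morphism, viewed as a point of the scheme $U$, and let $L_0\subset L$ be the residue field of $x$. Then $L_0$ is $G$-stable and $\trdeg_\CC L_0\leq n$. An element of $G$ that acts trivially on $L_0$ fixes the closure of $x$ in $U$ pointwise. Since the action on $U$ is free, this element is trivial.
\end{proof}

We translate this into the language of Kummer theory. Let $G=A\rtimes\langle\sigma\rangle$, where $A\simeq(\ZZ/q)^r$ and $\sigma$ has order $h$ prime to $p$. Let $\sigma$ act on the group of characters $B=\Hom(A,\CC^\times)$ by the rule $(\sigma\chi)(\sigma g\sigma^{-1})=\chi(g)$.

\begin{corollary}
\label{cor-kummer}
Let $\Omega\supset\CC$ be an algebraically closed field. Let $\sigma$ act on $F=\Omega(t)$ as an $\Omega$-automorphism that multiplies $t$ by a primitive $h$-th root of unity. Let
\[
\varphi\colon B\lra F^\times/(F^\times)^q
\]
be an injective $\sigma$-equivariant homomorphism. If $\rcd(G)\leq n$, then there is a $\sigma$-stable subfield $\CC\subset E\subset F$ with $\trdeg_\CC E\leq n$ that contains a representative of the class $\varphi(\chi)$ for every $\chi\in B$.
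\end{corollary}

\begin{proof}
For each $\chi\in B$, choose a $q$-th root $x_\chi$ of a representative of $\varphi(\chi)$. Let $L$ be the field generated by these roots over $F$. By Kummer theory, we can identify $\Gal(L/F)$ with $A$ in such a way that $g(x_\chi)=\chi(g)x_\chi$ for all $g\in A$.

The subgroup $\varphi(B)$ is $\sigma$-stable, so $L$ is Galois over $K=F^\sigma=\Omega(t^h)$. Since $h$ is prime to $|A|$, the automorphism $\sigma$ of $F$ lifts to an element $\tilde\sigma\in\Gal(L/K)$ of order $h$. By the equivariance of $\varphi$, we have $\tilde\sigma(x_\chi)\in F^\times x_{\sigma\chi}$. It follows that $(\sigma\chi)(\tilde\sigma g\tilde\sigma^{-1})=\chi(g)$ for all $\chi$ and $g$. Thus $\tilde\sigma$ acts on $A$ in the same way as $\sigma$, and $\Gal(L/K)\simeq G$.

Let $L_0$ be given by Proposition~\ref{prop-descent}, and put $E=L_0^A=L_0\cap F$. This field is $\sigma$-stable, and $L_0/E$ is Galois with group $A$. By the normal basis theorem, for every $\chi$ there is a non-zero $y\in L_0$ with $g(y)=\chi(g)y$ for all $g\in A$. Then $y/x_\chi\in F^\times$, so $y^q\in E$ represents $\varphi(\chi)$.
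\end{proof}

\section{Warm-up: Generalized dihedral groups}
\label{sec-warm-up}
The following special case of Theorem~\ref{thm-bound} displays the whole argument with very little notation.

\begin{proposition}
\label{prop-warm-up}
For an odd prime $p$, we have $\rcd(\Dih((\ZZ/p)^r))\geq r$.
\end{proposition}

\begin{proof}
Denote the left-hand side by $n$. Take $F=\Omega(t)$ and $v$ as in Lemma~\ref{lem-valuation}, with variables $\gamma_1,\ldots,\gamma_r$, and put $\sigma(t)=-t$. The functions
\[
Q_u=\frac{1+\gamma_ut}{1-\gamma_ut},\qquad 1\leq u\leq r,
\]
are inverted by $\sigma$. Their zeros and poles are simple and distinct, so they are independent modulo $p$-th powers. By Corollary~\ref{cor-kummer}, there is a $\sigma$-stable subfield $\CC\subset E\subset F$ with $\trdeg_\CC E\leq n$ that contains elements $f_u=Q_uw_u^p$ with $w_u\in F^\times$. Let $M\subset\kappa(t)$ be its residue field. By Lemma~\ref{lem-residue}, we have $\trdeg_{\kappa_0}M\leq n$.

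The element $z_u=w_u/\sigma(w_u)$ has valuation $0$, and $\bar z_u(t)\bar z_u(-t)=1$. Hence $\bar z_u$ is regular at $t=0$, with value $\varepsilon_u=\pm1$. As the characteristic is $p$, we get $\bar z_u^{\,p}=\varepsilon_u+O(t^p)$. So the residue of the element $g_u=f_u/\sigma(f_u)=Q_u^2z_u^p\in E$ satisfies
\[
\varepsilon_u\bar g_u=1+4\bar\gamma_ut+O(t^2).
\]
Thus $\bar\gamma_u$ is the value at $t=0$ of the function $(\varepsilon_u\bar g_u-1)/(4t)\in M(t)$. Now apply Lemma~\ref{lem-residue} to the extension $\kappa_0(t)\subset M(t)$ with the $t$-adic valuation. It shows that $\kappa_0(\bar\gamma_1,\ldots,\bar\gamma_r)$ has transcendence degree at most $n$ over $\kappa_0$. Therefore $r\leq n$.
\end{proof}

\section{Coefficients of power series}
\label{sec-series}
In this section, $\kappa_0\subset\kappa$ is an arbitrary extension of fields of characteristic $p$.

\begin{lem}[\textit{cf.} {\cite[Lemma~4.3]{DL99}}]
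\label{lem-jets}
Let $z_1,\ldots,z_s\in\kappa[[\tau]]$. Assume that the subfield $\kappa_0(\tau,z_1,\ldots,z_s)$ of $\kappa((\tau))$ has transcendence degree at most $n$ over $\kappa_0(\tau)$. Then for every $j\geq0$, the coefficients of $z_1,\ldots,z_s$ in degrees less than $j$ generate a field of transcendence degree at most $jn$ over $\kappa_0$.
\end{lem}

\begin{proof}
We use induction on $j$, for all subfields $\kappa_0$ at once. The case $j=0$ is trivial. Put $\kappa_1=\kappa_0(z_1(0),\ldots,z_s(0))$. For the $\tau$-adic valuation, the residue field of $\kappa_0(\tau)$ is $\kappa_0$, and the residue field of $\kappa_0(\tau,z_1,\ldots,z_s)$ contains $\kappa_1$. So $\trdeg_{\kappa_0}\kappa_1\leq n$ by Lemma~\ref{lem-residue}.

The series $(z_u-z_u(0))/\tau$ belong to $\kappa_1(\tau,z_1,\ldots,z_s)$, which has transcendence degree at most $n$ over $\kappa_1(\tau)$. By induction, their coefficients in degrees less than $j-1$ generate a field of transcendence degree at most $(j-1)n$ over $\kappa_1$. Adding the two bounds gives the result.
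\end{proof}

In the presence of a symmetry of order $h$, the same number of parameters controls $h$ times as many coefficients.

\begin{corollary}
\label{cor-jets}
Assume that $\kappa_0$ contains a primitive $h$-th root of unity $\xi$. Let $\sigma$ be the automorphism of $\kappa((t))$ given by the substitution $t\mapsto\xi^{-1}t$. Let $\kappa_0\subset M\subset\kappa((t))$ be a $\sigma$-stable subfield with $\trdeg_{\kappa_0}M\leq n$, and let $y_1,\ldots,y_r\in M(t)\cap\kappa[[t]]$. Then the coefficients of $y_1,\ldots,y_r$ in degrees less than $jh$ generate a field of transcendence degree at most $jn$ over $\kappa_0$.
\end{corollary}

\begin{proof}
Put $\tau=t^h$. The field $M(t)$ generated by $M$ and $t$ is $\sigma$-stable, and it has transcendence degree at most $n$ over $\kappa_0(\tau)$. Write $y_u=\sum_{e=0}^{h-1}t^ez_{u,e}$ with $z_{u,e}\in\kappa[[\tau]]$. Since $h$ is invertible in $\kappa_0$, we have
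\[
z_{u,e}=\frac{1}{h\,t^e}\sum_{d=0}^{h-1}\xi^{de}\sigma^d(y_u)\in M(t).
\]
Now apply Lemma~\ref{lem-jets} to the series $z_{u,e}$.
\end{proof}

Next, we extract from a power series the data that are not affected by $q$-th powers.

\begin{defin}
\label{def-lambda}
For $y=\sum_{i\geq0}c_it^i\in\kappa[[t]]^\times$, put $\pi(y)=\sum_{q\mid i}c_it^i$. We denote by $\lambda_i(y)$ the coefficient of $t^i$ in the series $y/\pi(y)$.
\end{defin}

\begin{lem}
\label{lem-lambda}
In the notation of Definition~\ref{def-lambda}, the following hold.
\begin{enumerate}
\item\label{lambda-1}
We have $\lambda_i(yw^q)=\lambda_i(y)$ for every $w\in\kappa[[t]]^\times$.
\item\label{lambda-2}
We have $\lambda_i(y)\in\FF_p(c_0,\ldots,c_i)$.
\item\label{lambda-3}
If $c_0=1$ and $q\nmid i$, then $\lambda_i(y)-c_i\in\FF_p[c_1,\ldots,c_{i-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
The series $w^q$ lies in $\kappa[[t^q]]$, so $\pi(yw^q)=\pi(y)w^q$. This proves \eqref{lambda-1}. The other two assertions follow by expanding the quotient $y/\pi(y)$. For \eqref{lambda-3}, note that $c_i$ does not occur in $\pi(y)$.
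\end{proof}

\section{Generic Kummer covers}
\label{sec-lower}
We now extend the argument of Section~\ref{sec-warm-up} to the general case. The following notation is fixed throughout this section.

\begin{setting}
\label{setting}
Let $G=A\rtimes\langle\sigma\rangle$, $h$, $\xi$, and $m_i$ be as in Theorem~\ref{thm-bound}. Fix $j\geq1$ with $jh\geq2$, and put
\[
I=\{\,i\in\ZZ\mid 0<i<jh,\ q\nmid i\,\}.
\]
Note that $1\in I$. Take $F=\Omega(t)$, $v$, $\kappa_0$, and $\kappa$ as in Lemma~\ref{lem-valuation}, with variables $\gamma_{u,i}$ for $1\leq u\leq r$ and $i\in I$. Let $\zeta\in\CC$ be the $h$-th root of unity with $\bar\zeta=\xi$. Let $\sigma$ act on $F$ as the $\Omega$-automorphism $t\mapsto\zeta^{-1}t$. Finally, put
\[
P_u(t)=1+\sum_{i\in I}\gamma_{u,i}t^i,\qquad 1\leq u\leq r.
\]
\end{setting}

Choose a basis $\chi_1,\ldots,\chi_r$ of the free $\ZZ/q$-module $B=\Hom(A,\CC^\times)$. Let $\psi\colon B\to F^\times/(F^\times)^q$ be the homomorphism that sends $\chi_u$ to the class of $P_u$. Its average
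\[
\varphi(\chi)=\prod_{e=0}^{h-1}\sigma^e\big(\psi(\sigma^{-e}\chi)\big)
\]
is a $\sigma$-equivariant homomorphism. Write $\sigma^{-e}\chi_u=\sum_{u'}s^{(e)}_{uu'}\chi_{u'}$ with integers $s^{(e)}_{uu'}\geq0$. Then $\varphi(\chi_u)$ is represented by the polynomial
\begin{equation}
\label{eq-Q}
Q_u(t)=\prod_{e=0}^{h-1}\ \prod_{u'=1}^{r}P_{u'}(\zeta^{-e}t)^{s^{(e)}_{uu'}}.
\end{equation}
We have $v(Q_u)=0$, and $\bar Q_u\in\kappa[t]$ has constant term $1$.

\begin{lem}
\label{lem-injective}
The homomorphism $\varphi$ is injective.
\end{lem}

\begin{proof}
Each polynomial $P_u(\zeta^{-e}t)$ has degree $1$ in the variable $\gamma_{u,1}$, with leading coefficient $\zeta^{-e}t$, and it is not divisible by $t$. So it is irreducible in $\CC[\gamma,t]$, and by the Gauss lemma it is irreducible in $\CC(\gamma)[t]$. These $rh$ polynomials have constant term $1$ and pairwise distinct linear terms. Hence their roots in $\Omega$ are simple, and no two of them have a common root. It follows that the order of $\varphi(\sum n_u\chi_u)$ at a root of $P_u$ is equal to $n_u$ modulo $q$.
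\end{proof}

We estimate in two ways the transcendence degree over $\kappa_0$ of the field
\[
\Lambda=\kappa_0\big(\lambda_i(\bar Q_u)\ \big|\ 1\leq u\leq r,\ i\in I\big)\subset\kappa.
\]

\begin{proposition}
\label{prop-many}
We have $\trdeg_{\kappa_0}\Lambda\geq\sum_{i\in I}m_i$.
\end{proposition}

\begin{proof}
For $i\in I$, let $\kappa_{<i}$ be the field generated over $\kappa_0$ by all $\bar\gamma_{u,i'}$ with $i'<i$. By \eqref{eq-Q}, the coefficients of $\bar Q_u$ in degrees less than $i$ lie in $\kappa_{<i}$. Computing the coefficient in degree $i$ and using Lemma~\ref{lem-lambda}\eqref{lambda-3}, we obtain
\begin{equation}
\label{eq-triangular}
\lambda_i(\bar Q_u)-\sum_{u'=1}^{r}T^{(i)}_{uu'}\,\bar\gamma_{u',i}\in\kappa_{<i},
\qquad\text{where}\quad
T^{(i)}_{uu'}=\sum_{e=0}^{h-1}\xi^{-ei}s^{(e)}_{uu'}\in\kappa_0.
\end{equation}
Up to transposition, $T^{(i)}$ is the matrix of the operator $\sum_{e}(\xi^i\sigma)^{-e}$ on $B\otimes\kappa_0$. This operator is $h$ times the projector onto the eigenspace of $\sigma$ with eigenvalue $\xi^{-i}$. Since $A$ is free over $\ZZ/q$, the representation $B\otimes\kappa_0$ of $\langle\sigma\rangle$ is dual to $A\otimes\kappa_0$. So $T^{(i)}$ has rank $m_i$.

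Choose $m_i$ linearly independent rows of $T^{(i)}$. The elements $\bar\gamma_{1,i},\ldots,\bar\gamma_{r,i}$ are algebraically independent over $\kappa_{<i}$. By \eqref{eq-triangular}, so are the $m_i$ elements $\lambda_i(\bar Q_u)$ that correspond to the chosen rows. On the other hand, $\kappa_{<i}$ contains $\lambda_{i'}(\bar Q_u)$ for all $u$ and all $i'<i$, by Lemma~\ref{lem-lambda}\eqref{lambda-2}. Therefore, the elements chosen for all $i\in I$ together are algebraically independent over $\kappa_0$.
\end{proof}

\begin{proposition}
\label{prop-few}
If $\rcd(G)\leq n$, then $\trdeg_{\kappa_0}\Lambda\leq jn$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-injective} and Corollary~\ref{cor-kummer}, there is a $\sigma$-stable subfield $\CC\subset E\subset F$ with $\trdeg_\CC E\leq n$ that contains elements
\[
f_u=Q_uw_u^q,\qquad w_u\in F^\times,\quad 1\leq u\leq r.
\]
By Lemma~\ref{lem-valuation}\eqref{val-1}, we can multiply $w_u$ by an element of $\CC^\times$ to achieve $v(w_u)=0$. This keeps $f_u$ in $E$.

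Let $M\subset\kappa(t)\subset\kappa((t))$ be the residue field of $E$. By Lemma~\ref{lem-valuation}\eqref{val-4}, it is stable under the substitution $t\mapsto\xi^{-1}t$. By Lemma~\ref{lem-residue}, we have $\trdeg_{\kappa_0}M\leq n$. Write $\bar w_u=t^{d_u}g_u$ with $d_u\in\ZZ$ and $g_u\in\kappa[[t]]^\times$. Then
\[
y_u=t^{-qd_u}\bar f_u=\bar Q_u\,g_u^q
\]
lies in $M(t)\cap\kappa[[t]]^\times$. By Lemma~\ref{lem-lambda}\eqref{lambda-1}, we have $\lambda_i(\bar Q_u)=\lambda_i(y_u)$. By Lemma~\ref{lem-lambda}\eqref{lambda-2}, the field $\Lambda$ is thus contained in the field generated over $\kappa_0$ by the coefficients of $y_1,\ldots,y_r$ in degrees less than $jh$. We conclude by Corollary~\ref{cor-jets}.
\end{proof}

\section{Fermat complete intersections}
\label{sec-fermat}
In this section, we construct the actions needed for Theorem~\ref{thm-main}. We use the notation of Section~\ref{sec-groups}.

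\begin{example}[\textit{cf.} {\cite[Section~3]{KZ24}}]
\label{ex-fermat}
The group $(\ZZ/q)^q$ acts faithfully on the Fermat hypersurface of degree $q$ in $\PP^q$, which is a smooth Fano variety of dimension $q-1$. Taking products of such hypersurfaces and of lines, we get
\[
\rcd\big((\ZZ/q)^m\big)\leq m-\lfloor m/q\rfloor\qquad\text{for all } m\geq0.
\]
\end{example}

\begin{proposition}
\label{prop-block}
Let $s\geq1$, $f\geq0$, and $c\geq0$ be integers such that
\[
cq\leq s\ell+f-1\qquad\text{and}\qquad(c-1)q\leq s\ell-1.
\]
Then $\rcd(G(s+f-1,s))\leq s\ell+f-1-c$.
\end{proposition}

\begin{proof}
Put $N=s\ell+f$. Let $\eta\in\CC$ be a primitive $\ell$-th root of unity, and put
\[
\Sigma=\{\,u\eta^e\mid 1\leq u\leq s,\ 0\leq e<\ell\,\}\subset\CC^\times.
\]
Consider $\PP^{N-1}$ with coordinates $x_\alpha$ for $\alpha\in\Sigma$ and $y_1,\ldots,y_f$. Let $\sigma$ send $x_\alpha$ to $x_{\eta\alpha}$ and fix each $y_i$. By Lemma~\ref{lem-monomial}, the group $D\rtimes\langle\sigma\rangle\subset\PGL(N,\CC)$ is isomorphic to $G(s+f-1,s)$. This settles the case $c=0$. For $c\geq1$, put
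\[
F_0=\sum_{\alpha\in\Sigma}x_\alpha^q+\sum_{i=1}^{f}y_i^q,\qquad
F_d=\sum_{\alpha\in\Sigma}\alpha^dx_\alpha^q\quad\text{for } 1\leq d\leq c-1.
\]
These forms are semi-invariant, so $D\rtimes\langle\sigma\rangle$ acts on the scheme $X=\{F_0=\cdots=F_{c-1}=0\}$. We study its singularities in two cases.

\emph{Points where some $x_\alpha$ is non-zero.}~
Put $w_\alpha=x_\alpha^q$ for $\alpha\in\Sigma$, and $w_0=\sum y_i^q$. With the convention $0^0=1$, the equations of $X$ read
\[
\sum_{\alpha\in\Sigma\cup\{0\}}\alpha^dw_\alpha=0,\qquad 0\leq d\leq c-1.
\]
Any $c$ columns of this Vandermonde system are linearly independent, so at least $c+1$ of the numbers $w_\alpha$ are non-zero. Hence at least $c$ of the coordinates $x_\alpha$ are non-zero. The corresponding columns $(q\alpha^dx_\alpha^{q-1})_d$ of the Jacobian matrix have rank $c$. So $X$ is smooth of codimension $c$ at such a point.

\emph{Points where all $x_\alpha$ vanish.}~
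Let $C\subset\CC^{s\ell}$ be the cone $\{F_1=\cdots=F_{c-1}=0\}$. By the same Vandermonde argument, $C$ is smooth of codimension $c-1$ away from the origin. The inequalities $(c-1)q\leq s\ell-1$ and $s\ell\geq2$ give $\dim C\geq2$. So $C$ is a normal complete intersection. The blow-up of the vertex is a resolution of $C$ with discrepancy $s\ell-1-(c-1)q\geq0$. Thus $C$ has canonical singularities. At a point of $X$ where all $x_\alpha$ vanish, the equation $F_0=0$ forces two of the coordinates $y_i$ to be non-zero. Set one of them equal to $1$, and solve $F_0=0$ for the other. This shows that near such a point, $X$ is analytically isomorphic to an open subset of $C\times\CC^{f-2}$.

Thus $X$ is a normal complete intersection with canonical singularities. Its dimension is $N-1-c\geq c(q-1)\geq1$, so $X$ is connected, and hence irreducible. By adjunction, $-K_X\sim\OOO_X(N-cq)$ is ample. By Theorem~\ref{thm-fano}, the variety $X$ is rationally connected.

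Finally, the homogeneous ideal of $X$ is generated by forms of degree $q\geq2$, so $X$ is not contained in a hyperplane. The fixed locus of a non-trivial projective transformation is a finite union of proper linear subspaces. Hence the action on $X$ is faithful.
\end{proof}

To combine these varieties in an optimal way, we need a fact about lattice points in the plane.

\begin{lem}
\label{lem-lattice}
Put $S=\{(x,y)\in\ZZ^2\mid x\geq1,\ qy<\ell x\}$. Let $b\geq d\geq1$ and $c$ be integers such that
\[
b\lceil j\ell/q\rceil-cj\geq d\qquad\text{for all } 1\leq j\leq q.
\]
Then $(b,c)$ is a sum of $d$ elements of $S$.
\end{lem}

\begin{proof}
The set $S$ consists of the lattice points of the open convex cone $\{x>0,\ qy<\ell x\}$. So its convex hull $\Pi$ satisfies $\Pi\cap\ZZ^2=S$. Also, $S$ is obtained from the points $(x,\lceil x\ell/q\rceil-1)$ with $1\leq x\leq q$ by adding non-negative integer combinations of $(0,-1)$ and $(q,\ell)$. Hence $\Pi$ is a closed polygonal region with vertices in $S$. Its boundary consists of a ray on the line $x=1$, a ray parallel to $(q,\ell)$, and finitely many bounded edges. As $q$ and $\ell$ are coprime, the second ray lies on the line $\ell x-qy=1$.

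Consider a bounded edge. Let $(j,i)$ be its primitive direction vector with $j\geq1$. Then $i/j>\ell/q$, and the function $\mu(x,y)=ix-jy$ attains its minimum $\delta$ on $\Pi$ along this edge. We have $\delta>0$, because $y/x<\ell/q$ on $S$. We claim that $\delta=1$ and $j\leq q$.

Let $u$ and $u'=u+(j,i)$ be lattice points on the edge. Every non-zero lattice point of the triangle with vertices $0,u,u'$ lies in $S$, so it satisfies $\mu\geq\delta$, and so it is $u$ or $u'$. By Pick's formula, $\delta=\det(u,u')=1$. If $j>q$, then the point $u'-(q,\ell)$ lies in $S$, and the value of $\mu$ at it is $\delta-(iq-j\ell)<\delta$. This is impossible, which proves the claim.

Thus $\Pi$ is cut out by the inequality $x\geq1$ and by some inequalities of the form $ix-jy\geq1$ with $1\leq j\leq q$ and $i\geq\lceil j\ell/q\rceil$. By our assumptions, the point $(b/d,c/d)$ lies in $\Pi$. Hence it lies in a triangle with vertices in $S$. After subdividing, we may assume that this triangle contains no lattice points except for its vertices $u_1,u_2,u_3\in S$. Then its barycentric coordinates are affine functions with integer coefficients. Therefore $(b,c)=\sum d_\nu u_\nu$, where the $d_\nu$ are non-negative integers with sum $d$.
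\end{proof}

\begin{proposition}
\label{prop-upper}
Let $a\geq0$, $b\geq1$, and $r=a+(\ell-1)b$. Let $c\geq0$ be an integer such that
\begin{equation}
\label{eq-criterion}
jc\leq a+b\left(\lceil j\ell/q\rceil-1\right)\qquad\text{for all } 1\leq j\leq q.
\end{equation}
Then $\rcd(G(a,b))\leq r-c$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem-basic} and Remark~\ref{rem-products} without further mention.

\emph{Case $a<b$.}~
Put $d=b-a$, so that $r=b\ell-d$. By \eqref{eq-criterion} and Lemma~\ref{lem-lattice}, we can write
\[
(b,c)=\sum_{\nu=1}^{d}(s_\nu,c_\nu),\qquad s_\nu\geq1,\quad c_\nu q\leq s_\nu\ell-1.
\]
Proposition~\ref{prop-block} for the triple $(s_\nu,0,\max\{c_\nu,0\})$ gives $\rcd(G(s_\nu-1,s_\nu))\leq s_\nu\ell-1-c_\nu$. The group $G(a,b)$ embeds into $\prod_\nu G(s_\nu-1,s_\nu)$. Hence $\rcd(G(a,b))\leq b\ell-d-c=r-c$.

\emph{Case $a\geq b$.}~
For $j=q$, the inequality \eqref{eq-criterion} says that $qc\leq r$. So it is enough to show that $\rcd(G(a,b))\leq r-\lfloor r/q\rfloor$. Put $f=a-b+1$, so that $r=b\ell+f-1$. Write
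\[
b\ell-1=c'q-f',\qquad c'\geq1,\quad 0\leq f'<q.
\]
Then $r=c'q+f-f'$ and $(c'-1)q<b\ell-1$.

If $f<f'$, then $\lfloor r/q\rfloor=c'-1$, and we apply Proposition~\ref{prop-block} to the triple $(b,f,c'-1)$. If $f\geq f'$, then
\[
G(a,b)\simeq G(b+f'-1,b)\times(\ZZ/q)^{f-f'}.
\]
Proposition~\ref{prop-block} for the triple $(b,f',c')$ and Example~\ref{ex-fermat} give
\[
\rcd(G(a,b))\leq r-c'-\lfloor(f-f')/q\rfloor=r-\lfloor r/q\rfloor.\qedhere
\]
\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
If $jh=1$, then the sum in \eqref{eq-bound} is empty. Otherwise, we are in Setting~\ref{setting}, and we combine Propositions~\ref{prop-many} and~\ref{prop-few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The minimum in the statement is the largest integer $c$ that satisfies \eqref{eq-criterion}, and it is non-negative. By Proposition~\ref{prop-upper}, we have $\rcd(G)\leq r-c$.

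Conversely, put $n=\rcd(G)$, and apply Theorem~\ref{thm-bound} with $h=\ell$. We have $m_i=a$ if $\ell\mid i$, and $m_i=b$ otherwise. In particular, $\sum_{0\leq i<j\ell}m_i=jr$. The range $0\leq i<j\ell$ contains $\lceil j\ell/q\rceil$ multiples of $q$. For $j\leq q$, the only one of them divisible by $\ell$ is $0$. So \eqref{eq-bound} becomes
\[
jr-a-b\left(\lceil j\ell/q\rceil-1\right)\leq jn\qquad\text{for } 1\leq j\leq q.
\]
This means that the integer $r-n$ satisfies \eqref{eq-criterion}. Hence $r-n\leq c$.
\end{proof}

To deduce \eqref{eq-dihedral}, note that $\lceil 2j/q\rceil-1$ is equal to $0$ for $1\leq j\leq(q-1)/2$, and to $1$ for $(q+1)/2\leq j\leq q$.

\begin{proof}[Proof of Corollary~\ref{cor-eigenvalue}]
Let $h$ be the order of $\sigma$, and put $A=P/\Phi(P)$. By Lemma~\ref{lem-basic}, we have $\rcd(A\rtimes\langle\sigma\rangle)\leq n$. Let $d>1$ be the order of $\lambda$, and put $i=h/d$. There is a primitive $h$-th root of unity $\xi$ with $\xi^i=\lambda$. Since $0<i<h$ and $p\nmid i$, Theorem~\ref{thm-bound} with $q=p$ and $j=1$ gives $m_i\leq n$.
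\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cremona}]
We start with \eqref{cremona-1}. The group $\Dih(A)$ acts faithfully on $(\CC^\times)^r$ by translations and inversion. It contains $\Dih((\ZZ/p)^r)$ for some odd prime $p$. So the assertion follows from Proposition~\ref{prop-warm-up}.

For \eqref{cremona-2}, put $c=\min\{a,\lfloor(a+b)/3\rfloor\}$. By \eqref{eq-dihedral}, the group $G=G_{3,2}(a,b)$ satisfies
\[
\rcd(G)=a+b-c=\max\{b,\lceil2(a+b)/3\rceil\}.
\]
It remains to find a rational variety of this dimension with a faithful action of $G$. The Fermat cubic surface is rational. By Lemma~\ref{lem-monomial}, a product of $s\in\{1,2\}$ disjoint transpositions of the coordinates acts on its diagonal group $(\ZZ/3)^3$ with a $(-1)$-eigenspace of dimension $s$. The identity does the same for $s=0$.

Put $b'=\min\{b,2c\}$ and $a'=3c-b'$. On a product of $c$ Fermat cubic surfaces, we get an action of $(\ZZ/3)^{3c}$ normalized by an element $\sigma$ with $\sigma^2=1$, whose eigenvalues $1$ and $-1$ have multiplicities $a'$ and $b'$. We have $a'\leq a$, because $c\leq a$ and $3c\leq a+b$. Now multiply by $(a-a')+(b-b')$ copies of $\PP^1$, each with the standard action of $\ZZ/3$. Let $\sigma$ act by inversion on $b-b'$ of them and trivially on the others. The result is a rational variety of dimension $a+b-c$ with a faithful action of $G$.
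\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-powers}]
Assume first that a Sylow $p$-subgroup of $G$ is not cyclic for some $p$. Then this subgroup surjects onto $(\ZZ/p)^2$. By Lemma~\ref{lem-basic} and Theorem~\ref{thm-KZ}, we get
\[
\rcd(G^k)\geq\rcd\big((\ZZ/p)^{2k}\big)\geq 2k(p-1)/p\geq k.
\]

Assume now that all Sylow subgroups of $G$ are cyclic. By the theorem of H\"older, Burnside, and Zassenhaus \cite[10.1.10]{Ro96}, we have $G=C\rtimes\langle\sigma\rangle$, where $C$ and $\langle\sigma\rangle$ are cyclic groups of coprime orders. Since $G$ is not cyclic, $\sigma$ acts non-trivially on the Sylow $p$-subgroup $P$ of $C$ for some $p$. The automorphisms of $P$ that are trivial on $P/\Phi(P)\simeq\ZZ/p$ form a $p$-group. So $\sigma$ acts on $P/\Phi(P)$ by a scalar $\lambda\neq1$. Corollary~\ref{cor-eigenvalue}, applied to the subgroup $P^k$ and the element $(\sigma,\ldots,\sigma)$, gives $\rcd(G^k)\geq k$.

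Finally, if $G\subset\PGL(2,\CC)$, then $G^k$ acts faithfully on $(\PP^1)^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-symmetric}]
The group $\SSS_m$ contains $\SSS_3^{\lfloor m/3\rfloor}$. So $\lfloor m/3\rfloor\leq n$ by Corollary~\ref{cor-powers}, that is, $m\leq3n+2$. The bound for alternating groups follows from the embedding $\SSS_{m-2}\subset\AAA_m$.
\end{proof}

\end{document}
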